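\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{An Ideal, Polarity-Controllable Thermal Diode with Two Quantum Dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang obtained thermal rectification between $-0.3$ and $0.35$ in two quantum dots with Dzyaloshinskii-Moriya (DM) interaction. Later static two-qubit diodes approach $\pm1$, but at fixed nonzero temperatures they lose their current in doing so. We show, in the same weak-coupling description, that this trade-off can be removed completely. We construct static two-dot Hamiltonians whose reverse current tends to zero while the forward current tends to that of the best two-level conductor. This holds for any two distinct positive temperatures, however close. Reversing the DM interaction together with a field gradient reverses the polarity. For junctions of arbitrary finite size, the forward and reverse currents can be prescribed independently, up to their maxima. With identical flat-spectrum reservoirs, the two-dot diode carries more than $58\%$ of the largest current of any junction, and this fraction tends to one at small bias. We also prove that four levels are necessary for such a diode and that its switching must become slow.
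\end{abstract}

\maketitle

\section{Introduction}
A thermal diode \cite{Li,Segal} should block heat in one direction and conduct it well in the other. Let $J_+$ be the current when the left reservoir is hot, and $J_-$ the current after the temperatures are exchanged. The asymmetry is measured by
\begin{equation}
\mathcal R=(J_+-J_-)/\max(J_+,J_-).
\end{equation}
Chen and Wang \cite{CW} showed that two spin dots suffice for a diode of adjustable polarity. By varying the DM interaction they moved $\mathcal R$ between $-0.3$ and $0.35$.

Much stronger rectification has been found since. Two qubits with Ising \cite{Werlang,Ordonez}, $\sigma^z\sigma^x$ \cite{Kargi} or DM \cite{Upadhyay} coupling can approach $|\mathcal R|=1$ in suitable limits. Selection rules \cite{Ojanen} and trapping in a nonconducting state \cite{Marcos,Poulsen} also suppress the reverse current. The scheme closest to ours is the three-level dark-state diode of Poulsen and Zinner \cite{Poulsen}, which is perfect when the cold reservoir is at zero temperature and degrades as it warms. At fixed nonzero temperatures, high rectification has come with a small current \cite{Ordonez,Upadhyay}. Khandelwal \emph{et al.} \cite{Khandelwal} mapped this trade-off through Pareto fronts of one- and two-qubit devices, and described it as fundamental. Rehman \emph{et al.} \cite{Rehman} recently avoided it by means of an external periodic drive, tuned to the two temperatures.

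In this paper we remove the trade-off without driving or spectral filtering, keeping the reservoirs and contacts of Ref.~\cite{CW}. Call a sequence of devices an \emph{ideal diode} if, at fixed temperatures, one current tends to zero and the other stays bounded away from zero. We derive four results.

(I) Two dots form an ideal diode of either polarity at all positive temperatures. The forward current is the full current of a two-level conductor.

(II) For general finite junctions, the attainable pairs $(J_+,J_-)$ are dense in a rectangle. The Pareto front is therefore flat.

(III) For identical flat-spectrum reservoirs, the two-dot diode conducts within a constant factor of every other junction, and optimally at small bias.

(IV) No three-level junction is an ideal diode, and an ideal two-dot diode must have the level structure used in (I). This excludes the Hamiltonian of Ref.~\cite{CW} and the standard later two-qubit models, for all values of their parameters.

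The construction connects a dark state to the conducting levels only through a high-lying gate level. Pumping population through such a level with two reservoirs is the principle of the three-level maser \cite{Scovil} and of Landauer's blowtorch \cite{Landauer}. Here the pump acts as a valve and carries none of the heat. It can thus be made as selective as we wish without reducing the current.

\section{Thermal rectification}
\subsection{Model}
A system with Hamiltonian $H_s$ is coupled weakly to two oscillator reservoirs $\nu=L,R$ through Hermitian operators $S^\nu$. We set $\hbar=k_B=1$ and $\beta_\nu=1/T_\nu$. For a nondegenerate spectrum, the weak-coupling limit gives a Pauli master equation for the level populations $p_n$ \cite{Davies}. Between a lower level $l$ and an upper level $u$, with $x=E_u-E_l$, the upward and downward rates are
\begin{equation}\label{rates}
\begin{split}
k^\nu_{lu}&=\gamma_\nu x^\alpha|S^\nu_{lu}|^2\,n_\nu(x),\\
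k^\nu_{ul}&=\gamma_\nu x^\alpha|S^\nu_{lu}|^2\,[1+n_\nu(x)].
\end{split}
\end{equation}
Here $n_\nu(x)=(e^{\beta_\nu x}-1)^{-1}$, and $\gamma_\nu>0$ and $0\le\alpha\le1$ are fixed. Flat spectra, as in Ref.~\cite{CW}, have $\alpha=0$, and Ohmic spectra have $\alpha=1$. All results below concern this master equation.

A \emph{junction} is a finite system with nondegenerate spectrum, a connected transition graph, and $\|S^\nu\|\le1$. The norm condition ensures that devices are compared at the same contact strength. The steady state of a junction is unique and strictly positive. For two dots we always take $S^\nu=\sigma^x_\nu$.

Each pair of levels and each reservoir coupling them define an \emph{edge}, with one-way fluxes $f=p_lk^\nu_{lu}$ and $f'=p_uk^\nu_{ul}$. The steady current is
\begin{equation}
J(T_L,T_R)=\sum_{L\text{ edges}}x\,(f-f').
\end{equation}
For $T_h>T_c>0$ we put $J_+=J(T_h,T_c)$ and $J_-=-J(T_c,T_h)$. Stationarity implies
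\begin{equation}\label{grad}
\sum_{\rm edges}(f-f')(\phi_u-\phi_l)=0
\end{equation}
for every function $\phi$ of the level. The choices $\phi=E$ and $\phi=\ln p$ give the entropy production formula \cite{Schnakenberg}
\begin{equation}\label{ep}
(\beta_R-\beta_L)J=\sum_{\rm edges}(f-f')\ln(f/f').
\end{equation}
Every term is nonnegative, so $J_\pm\ge0$.

Our two-dot Hamiltonian is
\begin{equation}\label{H}
\begin{split}
H_s={}&\sum_{a=x,y,z}A_a\sigma_L^a\sigma_R^a+B(\sigma_L^x+\sigma_R^x)\\
&+K(\sigma_L^x\sigma_R^y+\sigma_L^y\sigma_R^x+\sigma_R^y+\sigma_L^y)\\
&+D(\sigma_L^x\sigma_R^y-\sigma_L^y\sigma_R^x+\sigma_R^y-\sigma_L^y).
\end{split}
\end{equation}
The first two lines contain symmetric anisotropic exchange and a uniform field. The last line is a DM interaction accompanied by a field gradient of the same strength. It is the only part that distinguishes left from right.

Choose positive energies $\omega,W,\Omega$ with $W>\omega/2$ and $|\Omega-W|\ne\omega/2$, a small number $\epsilon>0$, and a control parameter $\lambda\in[-1,1]$. Put $a_R=\sqrt{(1+\lambda)/2}$ and $a_L=\sqrt{(1-\lambda)/2}$, and set
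\begin{equation}\label{par}
\begin{gathered}
A_x=\tfrac14(2W-\Omega),\qquad B=\tfrac14\Omega,\\
A_y+A_z=\tfrac12\omega,\qquad A_y-A_z=\epsilon\Omega,\\
K=\tfrac\epsilon4(W-\tfrac\omega2)(a_R+a_L),\\
D=\tfrac\epsilon4(W+\tfrac\omega2)(a_R-a_L).
\end{gathered}
\end{equation}
The change $\lambda\to-\lambda$ reverses $D$ and leaves all other coefficients fixed.

We use the basis $\sigma^x|\pm\rangle=\pm|\pm\rangle$, with phases such that $\sigma^y|\pm\rangle=|\mp\rangle$ and $\sigma^z|\pm\rangle=\pm i|\mp\rangle$. After adding the constant $A_x$, we have $H_s=H_0+\epsilon H_1$. The eigenstates of $H_0$ are
\begin{equation}
\begin{aligned}
|1\rangle&=(|{+-}\rangle-|{-+}\rangle)/\sqrt2,& E_1&=-\omega/2,\\
|2\rangle&=(|{+-}\rangle+|{-+}\rangle)/\sqrt2,& E_2&=\omega/2,\\
|t\rangle&=|{--}\rangle,& E_t&=W-\Omega,\\
|g\rangle&=|{++}\rangle,& E_g&=W.
\end{aligned}
\end{equation}
We call $1,2$ the conducting pair, $t$ the trap and $g$ the gate. The last two lines of Eq.~(\ref{H}) equal
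\[
(K+D)(1+\sigma_L^x)\sigma_R^y+(K-D)\sigma_L^y(1+\sigma_R^x),
\]
which annihilates $|{--}\rangle$. With Eq.~(\ref{par}) this gives
\begin{equation*}
\begin{split}
H_1|{--}\rangle&=\Omega|{++}\rangle,\\
H_1|{++}\rangle&=(W-H_0)|v\rangle,\\
|v\rangle&=a_L|{-+}\rangle+a_R|{+-}\rangle+|{--}\rangle.
\end{split}
\end{equation*}
The spectrum of $H_0$ is nondegenerate, so the eigenvectors of $H_s$ are analytic near $\epsilon=0$. Keeping the same labels,
\begin{equation}
\begin{split}
|g\rangle&=|{++}\rangle+\epsilon|v\rangle+O(\epsilon^2),\\
|t\rangle&=|{--}\rangle-\epsilon|{++}\rangle+O(\epsilon^2).
\end{split}
\end{equation}
For $m\neq g$ and $i=1,2$, orthogonality gives $S^\nu_{mg}=\langle m|\sigma^x_\nu-1|g\rangle$ and $S^\nu_{it}=\langle i|\sigma^x_\nu+1|t\rangle$. Since $\langle i|{++}\rangle=O(\epsilon)$, we obtain
\begin{equation}\label{S}
\begin{split}
|S^\nu_{12}|^2&=1+O(\epsilon),\\
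|S^\nu_{ig}|^2&=2\epsilon^2a_\nu^2+O(\epsilon^3),\\
|S^\nu_{tg}|^2&=4\epsilon^2+O(\epsilon^3),\\
|S^\nu_{it}|^2&=O(\epsilon^4).
\end{split}
\end{equation}
For small $\epsilon>0$ the system is therefore a junction. To leading order the trap is reached only through the gate, and $\lambda$ decides which reservoir connects the gate to the conducting pair.

\subsection{Results}
\textit{Heat current}. Define
\begin{equation}
\bar n=\frac{\gamma_Ln_L+\gamma_Rn_R}{\gamma_L+\gamma_R},\qquad
m=a_L^2n_L+a_R^2n_R.
\end{equation}
Put $W_1=W+\omega/2$, $W_2=W-\omega/2$, $m_i=m(W_i)$ and $P=p_1+p_2$. Consider any limit point of the steady state as $\epsilon\to0$. By Eq.~(\ref{S}), the balance equation of level 2 gives $p_i=Pq_i$, where
\begin{equation}\label{q}
q_2=1-q_1=\frac{\bar n(\omega)}{1+2\bar n(\omega)}.
\end{equation}
Next take the balance equation of $t$, and the sum of those of $1$ and $2$. Neither contains a rate of order one. Dividing them by $\epsilon^2$ and passing to the limit, we find
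\begin{equation}\label{bal}
\begin{split}
p_t\,\bar n(\Omega)&=p_g[1+\bar n(\Omega)],\\
P\sum_iq_iW_i^\alpha m_i&=p_g\sum_iW_i^\alpha(1+m_i).
\end{split}
\end{equation}
Together with normalization these equations have one solution, so the steady state converges. The limit has $P=1/(1+X)$, with
\begin{equation}\label{X}
X=\Big[2+\frac1{\bar n(\Omega)}\Big]
\frac{\sum_iq_iW_i^\alpha m_i}{\sum_iW_i^\alpha(1+m_i)}.
\end{equation}
Only the transition $1\leftrightarrow2$ contributes to the limiting current. Hence
\begin{equation}\label{J}
\lim_{\epsilon\to0}J=\frac{j(\omega)}{1+X},
\end{equation}
where, with $n_\nu=n_\nu(\omega)$,
\begin{equation}\label{j}
j(\omega)=\frac{\gamma_L\gamma_R\,\omega^{1+\alpha}(n_L-n_R)}
{\gamma_L(1+2n_L)+\gamma_R(1+2n_R)}.
\end{equation}
This $j$ is the known current of a single two-level system coupled at full strength to both reservoirs \cite{Segal}.

\textit{Ideal rectification and polarity control} (I). Let $\lambda=1$, so that $m=n_R$. For large $W$ and $\Omega$ at fixed $\omega$, Eq.~(\ref{X}) gives
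\begin{equation}\label{lnX}
\ln X=\frac{\Omega}{\max(T_L,T_R)}-\frac W{T_R}+O(1).
\end{equation}
Choose $\Omega=W+\sqrt{\omega W}$ and let $W\to\infty$. The right side tends to $-\infty$ if $T_L>T_R$, and to $+\infty$ otherwise. For $\lambda=-1$ the roles of $L$ and $R$ are exchanged. Therefore, for $\lambda=\pm1$ and all $T_L,T_R>0$,
\begin{equation}\label{main}
\lim_{W\to\infty}\lim_{\epsilon\to0}J=
\begin{cases}
j(\omega),&\lambda(T_L-T_R)>0,\\
0,&\lambda(T_L-T_R)\le0.
\end{cases}
\end{equation}
This is our main result. The Hamiltonians do not depend on the temperatures, so one family gives the whole ideal diode characteristic, with its polarity fixed by the sign of $D$. Since $\mathcal R$ is continuous in $\lambda$, tuning $\lambda$ covers any prescribed closed subinterval of $(-1,1)$ once $W$ is large and $\epsilon$ is small enough.

Intermediate values of the two currents are also attainable. Let $j_\pm(\omega)$ be the magnitude of $j$ in the two biases. Take $\lambda=1$, and keep $\Omega-W$ fixed as $W\to\infty$. In forward bias $X\to0$. In reverse bias $X$ tends to $e^{(\Omega-W)/T_h}$ times a positive constant independent of $\Omega-W$. Thus $(J_+,J_-)$ can approach $(j_+,sj_-)$ for every $s\in[0,1]$. With $\lambda=-1$ it can approach $(sj_+,j_-)$. These points form two sides of the rectangle $[0,j_+]\times[0,j_-]$. As $\omega\to\infty$, both $j_\pm$ go continuously to zero, so the two sides sweep over the whole rectangle. For identical reservoirs, two dots therefore approach every point of
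\begin{equation}\label{square}
[0,J^*]\times[0,J^*],\qquad J^*=\max_\omega j_+(\omega).
\end{equation}

As an example, take reservoirs used in Ref.~\cite{CW}: $\alpha=0$, $\gamma_L=1$, $\gamma_R=1/4$, $T_h=1.5$ and $T_c=0.5$. Let $\omega=2$, $W=12$ and $\Omega=24$. In the conducting direction, for either polarity, Eq.~(\ref{X}) gives $X<2.6\,e^{-6}<0.007$. In the blocking direction it gives $X>e^{22/3}/(2.01h)$, where $h$ is the hot reservoir's share of $\gamma_L+\gamma_R$. So $X>3700$ for $\lambda=1$ and $X>900$ for $\lambda=-1$. Also $1.34<j_-/j_+<1.35$. For sufficiently small $\epsilon$, it follows that
\[
\mathcal R>0.999\ \ (\lambda=1),\qquad
\mathcal R<-0.999\ \ (\lambda=-1).
\]
In both cases the diode passes more than $99\%$ of the two-level current.

\textit{Junctions of arbitrary size} (II). Let $J_\pm^{\max}$ be the suprema of $J_\pm$ over all junctions. They are finite, because the hot reservoir delivers heat at a rate of at most $\gamma_\nu\sup_x x^{1+\alpha}n_\nu(x)$. We show that the closure of the set of attainable pairs $(J_+,J_-)$ is exactly
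\begin{equation}\label{rect}
[0,J_+^{\max}]\times[0,J_-^{\max}].
\end{equation}

Take any two junctions $\mathsf A$ and $\mathsf B$, a level $a$ of $\mathsf A$, and a level $b$ of $\mathsf B$. Shift the two spectra so that they are disjoint. Form the direct sum, and add one level $g$ at a large energy $W$. Add $\epsilon(|a\rangle\langle g|+{\rm H.c.})$ to $S^R$ and $\epsilon(|b\rangle\langle g|+{\rm H.c.})$ to $S^L$. After both operators are divided by $1+\epsilon$, the result is a junction.

Removing either new edge disconnects the graph, so neither carries a net steady flux. The conditional distributions within $\mathsf A$ and $\mathsf B$ are thus their original steady states. If $P_{\mathsf A}$ and $P_{\mathsf B}$ are their total populations, then exactly
\begin{equation}
\begin{gathered}
J=\frac{P_{\mathsf A}J(\mathsf A)+P_{\mathsf B}J(\mathsf B)}{(1+\epsilon)^2},\\
p_g=p_ae^{-\beta_R(W-E_a)}=p_be^{-\beta_L(W-E_b)}.
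\end{gathered}
\end{equation}
As $W\to\infty$, we get $P_{\mathsf A}\to1$ in forward bias and $P_{\mathsf B}\to1$ in reverse bias. With $\epsilon\to0$, the pair of currents tends to $(J_+(\mathsf A),J_-(\mathsf B))$. Finally, multiplying both coupling operators of a junction by $s\in(0,1]$ multiplies its currents by $s^2$. This proves Eq.~(\ref{rect}). In particular, when $\mathsf B$ is a single level, two extra levels turn any conductor into an ideal diode with the same forward current.

\textit{Size of the forward current} (III). We now compare two dots with all junctions, for $\alpha=0$. Bounds on the scaling of heat currents with system size were given in Ref.~\cite{Kamimura}. We need a steady-state bound that is sharp at small bias. Let $M=\max_{y>0}y^2/\sinh y$, so that $M<1.11$. For every $\theta\in(T_c,T_h)$, we claim that
\begin{equation}\label{ub}
J_+^{\max}\le\frac M2\max\Big\{\gamma_LT_h\ln\frac{T_h}\theta,\ \gamma_R(\theta-T_c)\Big\}.
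\end{equation}

Assign to each edge a weight $w=|S^\nu_{lu}|^2(p_l+p_u)$ and an inverse temperature $\kappa=x^{-1}\ln(p_l/p_u)$. Since $\|S^\nu\|\le1$, the weights for each reservoir sum to at most one. The heat entering through the edge is
\begin{equation}
I=x(f-f')=\frac{w\gamma_\nu x}2\Big[\frac{\tanh(\kappa x/2)}{\tanh(\beta_\nu x/2)}-1\Big].
\end{equation}
Equation~(\ref{grad}) gives $\sum I=\sum\kappa I=0$. Hence, for any constants $\kappa_L$ and $\kappa_R$,
\begin{equation}\label{lag}
(\kappa_L-\kappa_R)J_+=\sum_L(\kappa_L-\kappa)I+\sum_R(\kappa-\kappa_R)(-I).
\end{equation}
Choose $\kappa_L=[1+\ln(T_h/\theta)]/\theta$ and $\kappa_R=T_c/\theta^2$, so that $0<\kappa_R<1/\theta<\kappa_L$. A term of the first sum is positive only if $\beta_h<\kappa<\kappa_L$. A term of the second is positive only if $\kappa_R<\kappa<\beta_c$.

In these ranges, write the difference of the two hyperbolic tangents as an integral over $\beta$. For $L$ use $\tanh(\beta_hx/2)\ge(\beta_h/\beta)\tanh(\beta x/2)$, which follows from concavity. For $R$ use $\tanh(\beta_cx/2)\ge\tanh(\beta x/2)$. This gives, respectively,
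\begin{equation*}
\begin{split}
\frac{2I}{w\gamma_L}&\le\int_{\beta_h}^\kappa\frac{\beta}{\beta_h}\frac{x^2\,d\beta}{\sinh\beta x}\le MT_h\ln(\kappa T_h),\\
\frac{-2I}{w\gamma_R}&\le\int_\kappa^{\beta_c}\frac{x^2\,d\beta}{\sinh\beta x}\le M(\kappa^{-1}-T_c).
\end{split}
\end{equation*}
The functions $(\kappa_L-\kappa)\ln(\kappa T_h)$ and $(\kappa-\kappa_R)(\kappa^{-1}-T_c)$ are concave for $\kappa>0$. Both have a positive maximum at $\kappa=1/\theta$. Inserting these maxima in Eq.~(\ref{lag}) bounds $2J_+/M$ by an average of the two entries in Eq.~(\ref{ub}), with weights proportional to $\kappa_L-1/\theta$ and $1/\theta-\kappa_R$. This proves the claim.

Now let $\gamma_L=\gamma_R=\gamma$, so that $J_+^{\max}=J_-^{\max}=J^{\max}$. Put $\Delta T=T_h-T_c$ and $\delta=\Delta T/(T_h+T_c)$. For $\theta=(T_h+T_c)/2$, use $(1+\delta)\ln(1+\delta)\le\delta+\delta^2/2$. For $\theta=T_c+0.57\Delta T$, convexity of $-\ln(1-0.43s)$ on $0\le s\le1$ gives $T_h\ln(T_h/\theta)\le\Delta T\ln(1/0.57)<0.57\Delta T$. The two choices yield
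\begin{equation}\label{ub2}
J^{\max}\le\tfrac14M\gamma\Delta T\,\min\{1+\delta/2,\ 1.14\}.
\end{equation}
On the other hand, with $y=(\beta_h+\beta_c)\omega/2$, Eq.~(\ref{j}) reads
\begin{equation}
j_+=\gamma\Delta T(1-\delta^2)\frac{y\sinh\delta y}{4\delta\sinh y}.
\end{equation}
Since $\sinh\delta y\ge\delta y$, we have $J^*\ge\frac14M\gamma\Delta T(1-\delta^2)$. For a second bound, take $y=2/(1-\delta^2)$ and use
\[
\frac{\sinh\delta y}{\sinh y}\ge e^{-(1-\delta)y}(1-e^{-2\delta y})
\ge \frac{2\delta y\,e^{-(1-\delta)y}}{1+2\delta y}.
\]
Then
\[
\frac{J^*}{\gamma\Delta T}\ge\frac{2e^{-2/(1+\delta)}}{1+4\delta-\delta^2}\ge\frac1{2e}.
\]
The last step holds because the derivative of the middle expression has the sign of $-(1-\delta)(1+\delta^2)$, so its minimum is at $\delta=1$. Comparison with Eq.~(\ref{ub2}) gives
\begin{equation}\label{opt}
\frac{J^*}{J^{\max}}\ge\max\Big\{\frac{1-\delta^2}{1+\delta/2},\ 0.581\Big\}.
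\end{equation}
At small bias, the ideal two-dot diode is thus asymptotically the best conductor among all junctions, whether they rectify or not.

\textit{Necessity of the trap and the gate} (IV). Fix the reservoirs and $T_h>T_c>0$. Suppose that a sequence of junctions with at most four levels has $J_+\ge c>0$ and $J_-\to0$. We prove that, along a subsequence:

(a) There are exactly four levels: a conducting pair $1,2$, a trap $t$, and a gate $g$ whose height above the other three diverges.

(b) The total escape rate from $t$ tends to zero in both biases.

(c) For two dots with any Hamiltonians, $|\langle t|\sigma^x_\nu|t\rangle|\to1$ for both $\nu$. Thus $|t\rangle$ tends to one of the product states $|{\pm\pm}\rangle$.

We pass to subsequences freely, and assume that every level spacing converges in $[0,\infty]$. We write $u\lesssim v$ for $u=O(v)$ and $u\ll v$ for $u=o(v)$. Superscripts $\pm$ denote the bias, and $k_{nm}=k^L_{nm}+k^R_{nm}$. Level $m$ is \emph{far above} $n$ if $E_m-E_n\to\infty$. Otherwise we write $m\preceq n$. Equation~(\ref{rates}) implies three facts.

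(F1) A downward rate changes by at most a factor $T_h/T_c$ when the bias is reversed.

(F2) $e^{-\beta_cx}k^\nu_{ul}\le k^\nu_{lu}\le e^{-\beta_hx}k^\nu_{ul}$.

(F3) $k^\nu_{ul}\gtrsim|S^\nu_{lu}|^2$, and $k^\nu_{ul}\lesssim x|S^\nu_{lu}|^2$ when $x\to\infty$.

\emph{Step 1: the conducting pair.} In forward bias the net fluxes form a circulation. Decompose it into simple cycles that follow the net flux, including two-edge cycles. Then $J_+=\sum FQ$, where $F>0$ is the flux of a cycle and $Q$ is the heat it takes from $L$ per turn. The number of cycles is bounded, so one of them has $FQ\gtrsim1$.

The affinity of a step $n\to m$ is $\varphi=\ln[p_nk^\nu_{nm}/(p_mk^\nu_{mn})]$. Around the cycle the affinities sum to $(\beta_R-\beta_L)Q$. In forward bias each is positive, and hence at most $(\beta_c-\beta_h)Q$. Let the largest upward step have size $x$ and start at $n$. Then $Q\le3x$, and $F\le p^+_nk(1-e^{-\varphi})\le p_n^+k\varphi$, where $k$ is the rate of that step. Therefore
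\begin{equation}
1\lesssim FQ\lesssim p_n^+\frac{x^{2+\alpha}}{e^{\beta_hx}-1}.
\end{equation}
The last fraction is bounded and vanishes at $0$ and $\infty$. So $p_n^+\gtrsim1$, and $x$ stays away from $0$ and $\infty$. Then $F$ and $Q$ are bounded, which forces $F,Q\gtrsim1$.

All spacings and forward affinities on the cycle are now bounded, so all its levels have $p^+\gtrsim1$. Every step has rate at least $F$. By (F1) and (F2), its rates are $\gtrsim1$ in both directions and both biases.

In reverse bias, every term of Eq.~(\ref{ep}) tends to zero. Suppose that some level of the cycle had $p^-\gtrsim1$. The step leaving it would have $(1-e^{-\varphi})\varphi\to0$, hence $\varphi\to0$, and the next level would also have $p^-\gtrsim1$. Continuing around the cycle, all affinities would vanish, contrary to $Q\gtrsim1$. Thus $p^-\to0$ on the cycle. Name two of its levels $1$ and $2$, and let $t$ be a level with $p_t^-\ge1/4$. We have
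\begin{equation}\label{pop}
p_i^+\gtrsim1,\qquad p_i^-\to0,\qquad p_t^-\gtrsim1\qquad(i=1,2),
\end{equation}
and $E_2-E_1$ is bounded.

\emph{Step 2: the gate.} Let $\Pi=\{1,2\}$, with $k_{n\Pi}=k_{n1}+k_{n2}$ and $k_{\Pi n}=k_{1n}+k_{2n}$. Let $g$ be the fourth level, if there is one, and put $k_g=k_{gt}+k_{g\Pi}$. Eliminating $p_g$ from the balance equation of $t$ gives
\[
p_t\Big(k_{t\Pi}+\frac{k_{tg}k_{g\Pi}}{k_g}\Big)=\sum_ip_i\Big(k_{it}+\frac{k_{ig}k_{gt}}{k_g}\Big).
\]
Define the effective rates out of and into the trap,
\begin{equation}
U=k_{t\Pi}+\frac{k_{tg}k_{g\Pi}}{k_g},\qquad
V=k_{\Pi t}+\frac{k_{\Pi g}k_{gt}}{k_g}.
\end{equation}
The second terms are absent for three levels. Both rates are positive by connectedness, and Eq.~(\ref{pop}) implies
\begin{equation}\label{UV}
V^+\lesssim U^+,\qquad U^-\ll V^-.
\end{equation}

For three levels, (F2) gives $U\ll V$ in both biases if $\Pi$ is far above $t$, and $V\lesssim U$ in both biases otherwise. Either case contradicts Eq.~(\ref{UV}). So there are four levels. If $t\preceq g\preceq\Pi$ or $\Pi\preceq g\preceq t$, the same alternative holds term by term, and again contradicts Eq.~(\ref{UV}).

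Suppose that $t$ and $\Pi$ are both far above $g$. The balance equation of $g$ and (F2) give
\[
p_tk_{tg}+\sum_ip_ik_{ig}=p_gk_g\ll k_{tg}+k_{\Pi g}.
\]
By Eq.~(\ref{pop}), $k_{\Pi g}\ll k_{tg}+k_{\Pi g}$ in forward bias, and $k_{tg}\ll k_{tg}+k_{\Pi g}$ in reverse bias. These are downward rates, so this contradicts (F1). The only remaining case is that $g$ is far above both $t$ and $\Pi$. This proves (a).

\emph{Step 3: the direct leak.} Put $W=E_g-E_1$, $s=\max_{\nu,i}|S^\nu_{gi}|$ and $r=\max_{\nu,i}|S^\nu_{ti}|$. If $\Pi$ is far above $t$, then $k_{t\Pi}\ll k_{\Pi t}$. The first relation in Eq.~(\ref{UV}) gives, in forward bias,
\[
k_{\Pi t}\lesssim k_{tg}k_{g\Pi}/k_g\le e^{-\beta_hW}k_{g\Pi}.
\]
Otherwise $k_{\Pi t}\lesssim k_{t\Pi}$. The second relation gives, in reverse bias,
\[
k_{t\Pi}\lesssim k_{\Pi g}\lesssim e^{-\beta_hW}k_{g\Pi}.
\]
In either case, (F1)--(F3) yield in both biases
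\begin{equation}\label{leak}
r^2\lesssim k_{t\Pi}+k_{\Pi t}\lesssim s^2We^{-\beta_hW}.
\end{equation}
Since $W\to\infty$ and the upward rate $k_{tg}$ also vanishes, (b) follows. Moreover $s>0$ by connectedness, and $r/s\to0$.

\emph{Step 4: two dots.} Let $s=|S^\nu_{gi}|$, and let $\mu$ be the other reservoir. The $(t,i)$ entry of $(S^\nu)^2=1$ gives $|S^\nu_{tg}|s\le3r$. The same entry of $[S^\mu,S^\nu]=0$ gives $|S^\mu_{tg}|s\le|S^\nu_{tg}|s+6r\le9r$. Hence all off-diagonal entries in row $t$ of both operators tend to zero. Each row has norm one, which proves (c).

Statement (c) explains the trade-off seen in earlier models. Suppose that $H_s$ has a symmetry that reverses $\sigma_L^x$ or $\sigma_R^x$. That operator then has zero expectation in every nondegenerate eigenstate, so (c) fails. Consequently, for each $c>0$ there is a $c'>0$ such that
\begin{equation}\label{nogo}
J_+\ge c\quad\Longrightarrow\quad J_-\ge c'
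\end{equation}
for all two-dot junctions with such a symmetry. By (a), this also holds for all junctions with at most three levels. The same is true with $J_+$ and $J_-$ exchanged. The Hamiltonian of Ref.~\cite{CW}, the Ising diodes \cite{Werlang,Ordonez}, the main model of Ref.~\cite{Upadhyay} and the strongly coupled device of Ref.~\cite{Khandelwal} all commute with $\sigma_L^z\sigma_R^z$. The Hamiltonian of Ref.~\cite{Kargi} commutes with $\sigma_L^z$. With the rates (\ref{rates}), none of them can approach the characteristic (\ref{main}).

\section{Quantum correlation}
\textit{Quantum entanglement}. As $\epsilon\to0$, the steady state of Eq.~(\ref{H}) becomes an X state in the basis $|{\pm\pm}\rangle$. Its only coherence is $P(q_2-q_1)/2$, between $|{+-}\rangle$ and $|{-+}\rangle$. The concurrence \cite{Wootters} is
\begin{equation}
C=\max\{0,\ P(q_1-q_2)-2\sqrt{p_tp_g}\}.
\end{equation}
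Now take the limit of Eq.~(\ref{main}). In the blocking direction $p_t\to1$, and the dots are in the product state $|{--}\rangle$. In the conducting direction $P\to1$, and
\begin{equation}
C=\frac1{1+2\bar n(\omega)},\qquad
J=\frac{\gamma_L\gamma_R\,\omega^{1+\alpha}}{\gamma_L+\gamma_R}(n_L-n_R)\,C.
\end{equation}
The conducting diode is thus entangled at all finite temperatures. In the DM model of Ref.~\cite{Upadhyay}, by contrast, entanglement grows as rectification is lost.

\textit{Quantum discord}. The conducting state $q_1|1\rangle\langle1|+q_2|2\rangle\langle2|$ has maximally mixed marginals. Its mutual information is $2-h_2(q_1)$ bits, where $h_2$ is the binary entropy. Measuring $\sigma^x$ on one dot leaves the other in a pure state, so the classical correlation takes its maximal value of one bit. The discord \cite{Ollivier} is therefore $1-h_2(q_1)>0$. In the blocking state it is zero.

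\section{Concluding Remarks}
In the weak-coupling steady state, perfect rectification requires neither a zero-temperature reservoir nor a loss of current. Two dots with anisotropic exchange, DM interaction and static fields approach the ideal characteristic at every bias, with either polarity. They do so with the smallest possible number of levels.

The cost lies in time and precision. By statement (b), every four-level ideal diode opens ever more slowly after the bias is reversed. In our construction the escape rate from the trap is of order $\epsilon^2\gamma_\nu\Omega^\alpha e^{-\Omega/T_h}$. Every other route into the trap must be slower still, whether it comes from the $O(\epsilon^4)$ leak, from errors in the couplings, or from multiphonon processes. We have taken the weak-coupling limit first, and make no claim about the ideal limit at a fixed finite reservoir coupling. That problem remains open, as does the question whether any two-dot junction can exceed $J^*$ within the margin left by Eq.~(\ref{opt}).

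\begin{thebibliography}{99}
\bibitem{Li} B. Li, L. Wang, and G. Casati, Phys. Rev. Lett. \textbf{93}, 184301 (2004).
\bibitem{Segal} D. Segal and A. Nitzan, Phys. Rev. Lett. \textbf{94}, 034301 (2005).
\bibitem{CW} T. Chen and X.-B. Wang, \emph{Thermal Rectification in the Nonequilibrium Quantum-Dot-System}, arXiv:1211.2938.
\bibitem{Werlang} T. Werlang, M. A. Marchiori, M. F. Cornelio, and D. Valente, Phys. Rev. E \textbf{89}, 062109 (2014).
\bibitem{Ordonez} J. Ordonez-Miranda, Y. Ezzahri, and K. Joulain, Phys. Rev. E \textbf{95}, 022128 (2017).
\bibitem{Kargi} C. Karg{\i}, M. T. Naseem, T. Opatrn\'y, \"O. E. M\"ustecapl{\i}o\u{g}lu, and G. Kurizki, Phys. Rev. E \textbf{99}, 042121 (2019).
\bibitem{Upadhyay} V. Upadhyay, M. T. Naseem, R. Marathe, and \"O. E. M\"ustecapl{\i}o\u{g}lu, Phys. Rev. E \textbf{104}, 054137 (2021).
\bibitem{Ojanen} T. Ojanen, Phys. Rev. B \textbf{80}, 180301(R) (2009).
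\bibitem{Marcos} A. Marcos-Vicioso, C. L\'opez-Jurado, M. Ruiz-Garcia, and R. S\'anchez, Phys. Rev. B \textbf{98}, 035414 (2018).
\bibitem{Poulsen} K. Poulsen and N. T. Zinner, \emph{Dark-State-Induced Heat Rectification}, arXiv:2203.12623.
\bibitem{Khandelwal} S. Khandelwal, M. Perarnau-Llobet, S. Seah, N. Brunner, and G. Haack, \emph{Characterizing the performance of heat rectifiers}, arXiv:2208.10809.
\bibitem{Rehman} A. Rehman, M. T. Naseem, and A. Z. Chaudhry, \emph{Engineering a Quantum Thermal Diode with Floquet Driving}, arXiv:2607.25678.
\bibitem{Scovil} H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. \textbf{2}, 262 (1959).
\bibitem{Landauer} R. Landauer, Phys. Rev. A \textbf{12}, 636 (1975); C. Maes and K. Neto\v{c}n\'y, \emph{Heat bounds and the blowtorch theorem}, arXiv:1207.1122.
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{Schnakenberg} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571 (1976).
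\bibitem{Kamimura} S. Kamimura, K. Yoshida, Y. Tokura, and Y. Matsuzaki, \emph{Universal Scaling Bounds on a Quantum Heat Current}, arXiv:2209.05789.
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Ollivier} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. \textbf{88}, 017901 (2001).
\end{thebibliography}
\end{document}
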